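\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sin}{\cS_{\rm in}}
\newcommand{\Sout}{\cS_{\rm out}}

\title[Quantized Dirac fields and strong cosmic censorship]{$C^0$ strong cosmic censorship from the backreaction of quantized massless Dirac fields in charged de Sitter black holes}
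\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the spherically symmetric semiclassical Einstein--Maxwell equations with $\Lambda>0$, sourced by the lowest Landau level of a quantized massless Dirac field (the Polyakov model). We determine the entire maximal development of all data close to any subextremal charged Reissner--Nordstr\"om--de Sitter black hole. The mass evolves by Hawking's law. The Cauchy horizon is replaced by a null singularity at which the area of the symmetry spheres diverges logarithmically, at an explicit rate. For every sufficiently small $\hbar>0$, the development has no extension with a continuous metric. For $\hbar=0$, the development of each of the same data has one. Thus, in this model, quantum backreaction restores the $C^0$ formulation of strong cosmic censorship, with no genericity assumption.
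\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the effect of a quantized massless Dirac field on the interior of a black hole. Ma and Zhang \cite{MZ} proved Price's law for the classical Dirac field, and named strong cosmic censorship and Hawking radiation among the questions behind that study. For cosmic censorship, classical decay has a negative consequence: tails are too weak to stop the metric from extending continuously across the Cauchy horizon \cite{D05,DR,DL}. A quantized field keeps radiating forever. Hollands, Wald and Zahn \cite{HWZ} found that its stress tensor on a fixed charged de Sitter black hole diverges faster than that of any smooth classical perturbation, and proposed that its backreaction restores cosmic censorship. We prove this for the coupled equations in the standard spherically symmetric model.

We use units with $G=c=1$ and $\Lambda=3$. The Reissner--Nordstr\"om--de Sitter (RNdS) metric is $-D\,dt^2+D^{-1}dr^2+r^2g_{S^2}$, where
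\begin{equation}
D=\frac{2(\fm(r)-M)}{r},\qquad \fm(r)=\frac12\Big(r+\frac{Q^2}{r}-r^3\Big),\qquad W(r):=2\fm'(r)=1-\frac{Q^2}{r^2}-3r^2 .
\end{equation}
For $0<Q<1/\sqrt{12}$, the function $W$ has two positive zeros $r_e<r_N$. Let $M_e=\fm(r_e)$ and $M_N=\fm(r_N)$ be the extremal and Nariai masses. The black hole is \emph{subextremal} if $M_e<M<M_N$. Then $D$ has three positive zeros $r_-<r_+<r_c$: the Cauchy, event and cosmological horizons. Their surface gravities $\frac12|D'|$ are denoted by $\kappa_-,\kappa_+,\kappa_c$. For $M\ge M_N$ the smallest zero still defines $r_-$ and $\kappa_-$, and we put $\kappa_+=0$.

Consider now a spherically symmetric spacetime $\cM=\cQ\times S^2$ with
\begin{equation}\label{eq:metric}
g=-e^{2\rho}\,du\,dv+r^2g_{S^2},
\end{equation}
carrying a magnetic charge $Q$. Suppose that a charged massless Dirac field sees $N$ units of magnetic flux. Its angular Dirac operator then has a kernel, the lowest Landau level, and the corresponding modes form $N$ massless Dirac fields on the two-dimensional quotient $\cQ$; see \cite{MMP}. In any Hadamard state, their renormalized stress tensor $\mathsf T$ is smooth and conserved on $\cQ$, and its trace is fixed by the anomaly \cite{DFU,CF}. The semiclassical Einstein equations with this source are
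\begin{equation}\label{eq:SCE}
\mathrm{Ric}-\tfrac12Rg+3g=8\pi T^{\rm EM}+2r^{-2}\mathsf T,\qquad \operatorname{tr}\mathsf T=\tfrac12PR_{\cQ},\qquad P=\frac{N\hbar}{12\pi}.
\end{equation}
The trace condition reads $\mathsf T_{uv}=-P\rho_{uv}$, so the $uv$ and angular components of \eqref{eq:SCE} are
\begin{subequations}\label{eq:wave}
\begin{align}
rr_{uv}+r_ur_v+P\rho_{uv}&=-\tfrac14e^{2\rho}W(r),\label{eq:wave1}\\
r_{uv}+r\rho_{uv}&=-\tfrac18e^{2\rho}W'(r).\label{eq:wave2}
\end{align}
\end{subequations}
The other components, $\mathsf T_{vv}=-r(r_{vv}-2\rho_vr_v)$ and its analogue in $u$, define the fluxes. Conservation of $\mathsf T$ follows from the Bianchi identity. The problem is therefore the unconstrained system \eqref{eq:wave}, which is hyperbolic for $r^2>P$. The quantum state enters only through the initial data.

Fix $Q\in(0,1/\sqrt{12})$ and $M_0\in(M_e,M_N)$. The corresponding RNdS solution has a time-symmetric slice $S^1\times S^2$ through one black hole and one cosmological bifurcation sphere. Choose regular null coordinates $(U,V)$ in which this slice is $\{U+V=0\}$ and time reflection is $(U,V)\mapsto(-V,-U)$. Let $\partial_T=\partial_U+\partial_V$. Smooth data $(r,\rho,\partial_Tr,\partial_T\rho)$ are called \emph{$\ve$-close} if they are within $\ve$ of the RNdS data in $C^2\times C^2\times C^1\times C^1$. From now on, $(\cM,g)$ is their maximal globally hyperbolic development under \eqref{eq:wave}.

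A spacetime is \emph{$C^0$-inextendible} if it is not isometric to a proper open subset of a connected four-dimensional Lorentzian manifold with continuous metric. No symmetry and no field equation is imposed on the extension.

\begin{thm}[$C^0$ strong cosmic censorship]\label{thm:main}
There is $\ve_0=\ve_0(Q,M_0)>0$ such that the following holds for all $\ve_0$-close data.
\begin{enumerate}
\item If $0<P\le\ve_0$, then $(\cM,g)$ is $C^0$-inextendible.
\item If $P=0$, then $(\cM,g)$ has a $C^0$ extension.
\end{enumerate}
\end{thm}

The second theorem describes the development. Define
\begin{equation}
M_*=Q\quad\text{if }Q<\tfrac14,\qquad M_*=M_N\quad\text{if }Q\ge\tfrac14,
\end{equation}
and let $I_0$ be the closed interval with endpoints $M_0$ and $M_*$. The mass function $\varpi$ and the vector field $K$ are defined in \eqref{eq:defs}. For $P=0$ they are the renormalized Hawking mass and the Kodama field.

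\begin{thm}[Hawking's law and the blow-up rate]\label{thm:dyn}
Let $\eta>0$. If $\ve$ is small enough, $0<P\le\ve$, and the data are $\ve$-close, then the following holds.
\begin{enumerate}
\item Each of the two exterior regions contains a timelike integral curve $\Gamma(s)$, $s\ge0$, of $K$, on which $r$ is constant. The mass $m(s)=\varpi(\Gamma(s))$ satisfies
\begin{equation}\label{eq:Hawking}
\frac{dm}{ds}=\frac P4(\kappa_c^2-\kappa_+^2)(m)+O(P^2)+e(s),\qquad \int_0^\infty|e|\,ds=O(\ve).
\end{equation}
It stays within $\eta$ of $I_0$, and it is within $\eta$ of $M_*$ for all large $s$.
\item There is a nonempty open region $\cU$ inside the black hole in which every timelike geodesic is future incomplete, with $r\to\infty$. Timelike geodesics that do not enter $\cU$ are future complete.
\item Along each radial null geodesic in $\cU$, the remaining affine length $d$ is finite, and
\begin{equation}\label{eq:rate}
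\limsup_{d\to0}\bigg|\frac{r^2}{\log(1/d)}-\frac P2\Big(1-\frac{\kappa_+^2}{\kappa_-^2}\Big)(M_*)\bigg|\le\eta P .
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
The constant in \eqref{eq:rate} is $4QP/(1+4Q)$ for $Q<\frac14$ and $P/2$ for $Q\ge\frac14$. It depends neither on $M_0$ nor on the state. Note also that $P$ may be arbitrarily small compared with the perturbation. Appendix \ref{app} shows that, for small $P$, a nonempty open set of $\ve$-close data comes from Hadamard states.
\end{remark}

\begin{remark}
The theorems concern the model \eqref{eq:SCE}. It discards the higher Landau levels and the fluctuations of the electromagnetic and gravitational fields. The same equations arise in the Polyakov approximation for scalar fields \cite{PP}. We follow their solutions into the regime of large curvature, and make no claim about quantum gravity there. The case $\Lambda=0$ is not covered, since the proof uses that radiation from the cosmological horizon keeps the black hole away from extremality.
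\end{remark}

\subsection{Outline of the proof}

The solution does not stay close to one RNdS metric. Its mass changes by order one over times of order $1/P$, and for $Q\ge\frac14$ the event and cosmological horizons approach each other in radius. We first change variables from $(r,\rho)$ to $(B,Z)$, with $B\approx r^2/2$. This removes all derivatives from the nonlinearity. The two fluxes then satisfy transport equations with sources of size $P$.

\subsubsection{The exterior}
We use a null frame, adapted to the local mass, in which the red-shift damps both fluxes throughout the exterior. Measured in units of the distance between the horizons, the estimates are uniform up to the Nariai limit. The fluxes relax to explicit profiles, which gives \eqref{eq:Hawking}.

\subsubsection{The interior}
The negative-energy partners of the Hawking quanta arrive at the inner horizon with flux $\frac P4(\kappa_+^2-\kappa_-^2)$. This is negative for every subextremal mass. Integrating the Raychaudhuri equation \emph{parallel} to the would-be Cauchy horizon shows that $B$ grows linearly in advanced time. The transversal flux, whose sign depends on the parameters, is not needed. Where the radiation from the two exteriors overlaps, one must also exclude collapse to $r^2=P$. This comes down to the inequality $2r_-(M_*)^2>r_e^2$.

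\subsubsection{Inextendibility}
In a continuous extension, a piece of the boundary is a Lipschitz graph. Since $r\to\infty$, all its points have the same limiting position on $S^2$. Since the singularity is null, they then fall into two families, each totally ordered by causality. A three-dimensional graph cannot be covered in this way.

\subsection{Related works}

Sharp decay of classical massless Dirac fields was proved on Schwarzschild in \cite{MZ} and on subextremal Kerr by Millet \cite{Mi}. Tresoldi \cite{Tr} proved nonlinear stability of Schwarzschild for the classical spherically symmetric Einstein--Dirac system.

The classical $C^0$ formulation fails for charged and for rotating black holes, by work of Dafermos \cite{D05,D14}, Dafermos--Rodnianski \cite{DR} and Dafermos--Luk \cite{DL}. Instability and inextendibility in higher regularity are proved in \cite{LO,LS,Gu,CS}. For $\Lambda>0$, even some of these weaker formulations are expected to fail near extremality \cite{BrP,CGNS,CCDHJ,DRS}. Theorem \ref{thm:main}(2) is a result of this classical type, included for comparison. The division of the interior into red-shift, no-shift and blue-shift regions comes from \cite{D05}.

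On fixed backgrounds, the divergence of the quantum stress tensor at the Cauchy horizon was found in two dimensions by Birrell--Davies \cite{BD} and Markovi\'c--Poisson \cite{MP}; see also \cite{Ea}. It was studied in four dimensions in \cite{HWZ,ZLO,HK,CPT}. Its backreaction has been examined by perturbative, approximate and numerical methods \cite{BaP,BBCG,Mc,BHS}. The expectation that a negative flux causes unbounded expansion appears in \cite{HWZ,ZLO}. Bousso \cite{Bo} described the thermodynamic drift towards the lukewarm ($M=Q$) and Nariai solutions. We know of no earlier rigorous global solution of the coupled problem with a proof of $C^0$-inextendibility. Our change of variables is modelled on the field redefinitions of Bilal--Callan \cite{BC} and de Alwis \cite{dA}.

The study of $C^0$-inextendibility began with Sbierski's theorem for Schwarzschild \cite{S1}; recent examples include \cite{EG,MSS}. We use the boundary charts of \cite{GLS,S2}, and adapt two ideas of \cite{S1,S2}: bounding the induced metric on spacelike graphs, and confining timelike homotopies to a chart. The argument of \cite{S2} puts the whole future of a point inside one chart. This is not available at a null singularity, and the ordering argument above replaces it.

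\subsection*{Overview of the paper}
Section \ref{sec:prelim} contains the reduced equations and the facts about RNdS that we need. Sections \ref{sec:ext}--\ref{sec:int} construct the solution. Section \ref{sec:geo} treats timelike geodesics, and Section \ref{sec:inext} proves inextendibility and the main theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{General conventions}
Throughout, $0\le P\le\ve$. The parameter $\eta$ is fixed first, and $\ve$ is then taken small. Unless indicated, the constants $c,C$ and those in $O(\cdot)$, $\lesssim$ and $\sim$ depend only on the background. Subscripts $u,v,B,\varpi$ on functions denote partial derivatives. A \emph{ray} is a future-directed null segment in $\cQ$. We work to the future of the initial slice, and pass to the universal cover of $\cQ$ when convenient.

\subsection{General facts about the RNdS family}
For $M>M_e$ put
\begin{equation}
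B_-(M)=\tfrac12r_-(M)^2,\qquad \beta(M)=\frac{\kappa_-^2-\kappa_+^2}{4\kappa_-}.
\end{equation}
The function $B_-$ is smooth and decreasing. The functions $\kappa_+^2$ and $\beta$ are locally Lipschitz, because just below $M_N$ the function $\kappa_+$ is smooth in $\sqrt{M_N-M}$ and vanishes with it.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item $\beta(M)>0$ for all $M>M_e$.
\item On $(M_e,M_N)$, the sign of $\kappa_c-\kappa_+$ is that of $M_*-M$.
\item The number $B_*:=\min_{I_0}B_--\frac12B_-(M_0)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ne y$ be positive zeros of $D$, and put $S=x+y$ and $\Pi=xy$. The relation $\fm(x)=\fm(y)=M$ gives $Q^2=\Pi(1+\Pi-S^2)$ and $2M=S(1+2\Pi-S^2)$. Since $D'=W/r$ at a zero, substitution yields
\begin{equation}\label{eq:kappas}
D'(x)+D'(y)=\Pi^{-2}S\,(x-y)^2(S^2-1).
\end{equation}
The four zeros of $r^2D$ have sum $0$ and sum of squares $2$. If $S=r_-+r_+$, the negative zero has modulus $S+r_c>3S/2$, so $S<1$. This proves (1).

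Now take $S=r_++r_c$. If $S=1$, then $M=\Pi=Q<\frac14$. Conversely, for $M=Q<\frac14$ we have $D=(1-Q/r)^2-r^2$ and $S=1$. At that point $\kappa_+=\kappa_c$, so
\[
dS/dM=(r_+\kappa_+)^{-1}-(r_c\kappa_c)^{-1}>0 .
\]
As $\kappa_+<\kappa_c$ near $M_e$, (2) follows from \eqref{eq:kappas}.

Claim (3) is clear if $M_0\ge M_*$. Otherwise, since $r_-(M_0)<r_e$, it suffices to show $2x^2>r_e^2$ for $x=r_-(M_*)$. If $Q<\frac14$, then $x+x^2=Q$ and $x<(\sqrt2-1)/2$. Hence
\[
W(\sqrt2\,x)=1-\tfrac12(1+x)^2-6x^2>\tfrac18(22\sqrt2-31)>0,
\]
which gives $\sqrt2\,x>r_e$. If $Q\ge\frac14$, then $r_N\le\frac12$ is a double zero, so $x^2+2xr_N+3r_N^2=1$. Thus $x\ge(\sqrt2-1)/2>2r_N/5$, and $r_e^2=\frac13-r_N^2=\frac13(x^2+2xr_N)<2x^2$.
\end{proof}

\subsection{The reduced equations}
Define
\begin{equation}
h(r)=\int_1^r\frac{dx}{x+\sqrt{x^2-P}},\qquad B=\tfrac12r^2-Ph(r),\qquad e^{2Z}=\tfrac12e^{2\rho+2h}.
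\end{equation}
Then $dB/dr=\sqrt{r^2-P}$, so functions of $r$ can be regarded as functions of $B$. With primes denoting $d/dB$, let
\[
H=\tfrac12e^{-2h}W,\qquad G=\tfrac12H',\qquad F=H-PG,\qquad \cF'=F .
\]
For small $P$, the function $\cF$ has a nondegenerate local maximum at a point $B_0$ near $r_N^2/2$. We normalize it by $\cF(B_0)=M_N$. These functions are smooth in $(B,P)$ for $B\ge B_*$. At $P=0$ they reduce to $\cF_0=\fm$, $F_0=W/2r$ and $G_0=F_0'/2$. For large $B$, uniformly in $P$,
\begin{equation}\label{eq:large}
-\cF\sim B^{3/2},\qquad -F\sim B^{1/2},\qquad |G|\lesssim B^{-1/2},\qquad |G'|\lesssim B^{-3/2},\qquad e^{2h}\sim B^{1/2}.
\end{equation}

Put $\hat g=-e^{2Z}du\,dv$ and $f(B,\varpi)=\cF(B)-\varpi$. Define the mass, the vector field $K$ and the fluxes by
\begin{equation}\label{eq:defs}
\begin{gathered}
\varpi=\cF(B)+e^{-2Z}B_uB_v,\qquad K=e^{-2Z}(B_v\partial_u-B_u\partial_v),\\
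\theta=2Z_vB_v-B_{vv},\qquad \ul\theta=2Z_uB_u-B_{uu}.
\end{gathered}
\end{equation}
Thus $f=-e^{-2Z}B_uB_v$ on a solution. The objects $\varpi$, $K$, $\theta\,dv^2$ and $\ul\theta\,du^2$ are invariant under reparametrizations of $u$ and $v$. In each exterior region we label the coordinates so that $\partial_u$ is ingoing.

\begin{prop}
The system \eqref{eq:wave} is equivalent to
\begin{equation}\label{eq:BZ}
B_{uv}=-e^{2Z}F(B),\qquad Z_{uv}=-e^{2Z}G(B).
\end{equation}
Its solutions satisfy
\begin{equation}\label{eq:transport}
\varpi_v=-e^{-2Z}B_u\theta,\quad \varpi_u=-e^{-2Z}B_v\ul\theta,\quad \theta_u=-PG'e^{2Z}B_v,\quad \ul\theta_v=-PG'e^{2Z}B_u .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathsf L_1,\mathsf L_2$ be the left sides of \eqref{eq:wave1} and \eqref{eq:wave2}, and let $w=\sqrt{r^2-P}$. Using $h_r=1/(r+w)$, $Ph_r=r-w$ and $h_{rr}=-h_r/w$, we find
\[
(B+PZ)_{uv}=\mathsf L_1,\qquad Z_{uv}=w^{-1}(\mathsf L_2-h_r\mathsf L_1).
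\]
By \eqref{eq:wave}, the right sides are $-e^{2Z}H$ and $-e^{2Z}G$. This gives \eqref{eq:BZ}, and the computation is reversible. Differentiating \eqref{eq:defs} gives the equations for $\varpi$, and $\theta_u=e^{2Z}(F'-2G)B_v$. Finally, $F'-2G=-PG'$.
\end{proof}

\begin{lemma}[Continuation]\label{lem:cont}
Let $\mathcal D$ be a closed coordinate rectangle, or a closed characteristic triangle over a spacelike segment. Suppose that its past boundary and its interior lie in $\cQ$. If, in the interior, $r$ stays in a compact subset of $(\sqrt P,\infty)$ and $Z$ is bounded above, then $\mathcal D\subset\cQ$.
\end{lemma}

\begin{proof}
The right sides of \eqref{eq:BZ} are bounded. Integration from the past boundary bounds the first derivatives of $B$ and $Z$, and inductively all derivatives. So the solution extends smoothly to $\mathcal D$. Local existence for the characteristic problem extends it across the two future sides.
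\end{proof}

\subsection{A factorization of $f$}
Fix $M_1\in(M_e,\min I_0)$, and put $I=[M_1,M_N)$ and $B_1=r_e^2/2$. For $\varpi\in I$ and small $P$, the function $f(\cdot,\varpi)$ has exactly two zeros $B_+<B_0<B_c$ in $[B_1,\infty)$. Define
\[
\delta=B_c-B_+,\qquad z=\frac{B-B_+}{\delta},\qquad q=B_c-B,\qquad p=\frac fq=(B-B_+)k .
\]
Define also the flux profiles, with the integrals taken at fixed $\varpi$:
\begin{equation}\label{eq:profiles}
\Phi=q^{-2}\int_{B_c}^BG'f\,dB,\qquad \ul\Phi=p^{-2}\int_{B_+}^BG'f\,dB .
\end{equation}

\begin{lemma}\label{lem:factor}
There is $z_0>0$ such that the following holds uniformly for $\varpi\in I$ and small $P$. We have $B_0-B_+\sim B_c-B_0\sim\delta$ and $B_+-z_0\delta-B_1\gtrsim1$. For $-z_0\le z\le1+z_0$,
\[
k\sim p_B\sim1,\qquad |p|+|q|+|\Phi|+|\ul\Phi|\lesssim\delta,\qquad |\partial_\varpi(\delta,p,q,\Phi,\ul\Phi)|\lesssim\delta^{-1}.
\]
For $B\ge B_1$ with $z\notin(-z_0,1+z_0)$, and with $X=|B-B_0|$,
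\begin{equation}\label{eq:fsize}
-f\sim X^2(1+X)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the Morse lemma with a parameter, $B_+$ and $B_c$ are smooth functions of $(\sqrt{M_N-\varpi},P)$. Their distances from $B_0$ are comparable to $\sqrt{M_N-\varpi}$. Hence their $\varpi$-derivatives are $O(1/\delta)$.

The function $-k$ is the second divided difference of $\cF$ at $B_+,B_c,B$. So it is smooth in these three points, also when they coincide. Compactness and \eqref{eq:large} give $k\sim B^{-1/2}$ on $[B_1,\infty)$, and \eqref{eq:fsize} follows. The formulas
\[
\Phi=-\int_0^1s\,(G'p)(B_c-sq)\,ds,\qquad \ul\Phi=k^{-2}\int_0^1s\,(G'kq)\big(B_++s(B-B_+)\big)\,ds
\]
show that $\Phi$ and $\ul\Phi$ are smooth in $(B,B_+,B_c)$ and of size $O(\delta)$.

It remains to bound $p_B$ from below. At $P=0$, with $r_n<0$ the fourth zero of $r^2D$,
\[
p=(r-r_n)\Big(1-\frac{r_-}r\Big)\frac{r-r_+}{r+r_c}.
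\]
All three factors are increasing, so $p_B>0$ on $[B_+,B_c]$, including when $\varpi=M_N$. By compactness, the bound persists for small $z_0$ and $P$.
\end{proof}

\section{The exterior and Hawking's law}\label{sec:ext}

\subsection{The initial stage}\label{sec:initial}
In the RNdS solution, $\varpi=M_0$ and $\theta=\ul\theta=0$. In each static region choose a point $o$ with $B=B_0$, and follow the two rays from $o$ until $z=-z_0$ and $z=1+z_0$. If the two points $o$ are late enough, the endpoints inside the black hole are joined by a compact spacelike arc of $\{z=-z_0\}$, whose domain of dependence meets $\{B<B_1\}$. The other two endpoints are joined by an arc of $\{z=1+z_0\}$. We call these the \emph{middle arcs}.

Fix this configuration. The four rays and the two arcs, together with the initial slice, bound a compact region. By Cauchy stability for \eqref{eq:BZ} in $C^2$, our solution contains the same configuration up to errors $O(\ve)$. On it, $|\varpi-M_0|+|\theta|+|\ul\theta|\lesssim\ve$.

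\subsection{An adapted null frame}
Consider one of the points $o$. Suppose that at some point
\begin{equation}\label{eq:adm}
\varpi\in I,\qquad -z_0\le z\le1+z_0,\qquad B_u<0\ \text{ if }B\le B_0,\qquad B_v>0\ \text{ if }B\ge B_0 .
\end{equation}
Since $pq=-e^{-2Z}B_uB_v$, there are unique $a,b>0$ such that
\[
L=a\partial_v,\qquad \Lb=b\partial_u,\qquad ab=e^{-2Z},\qquad LB=p,\qquad \Lb B=-q .
\]
They are smooth, because $b=-q/B_u$ near $\{B\le B_0\}$ and $a=p/B_v$ near $\{B\ge B_0\}$. Note that $K=qL+p\Lb$. Put
\[
\phi=a^2\theta,\qquad \ul\phi=b^2\ul\theta,\qquad \alpha=-L\log b,\qquad \ul\alpha=-\Lb\log a .
\]
Then \eqref{eq:transport} becomes
\begin{equation}\label{eq:frame}
L\varpi=q\phi,\quad \Lb\varpi=-p\ul\phi,\quad \Lb\phi=-2\ul\alpha\phi-PG'p,\quad L\ul\phi=-2\alpha\ul\phi+PG'q .
\end{equation}
From \eqref{eq:defs} and \eqref{eq:BZ} we also get
\[
Lp=\alpha p-\phi,\qquad Lq=-\alpha q+F,\qquad \Lb q=\ul\alpha q+\ul\phi,\qquad \Lb p=-\ul\alpha p-F .
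\]
Compare these with the chain rule, using $(pq)_B=F$ and $(pq)_\varpi=-1$. Since $p$ and $q$ never vanish together, we obtain
\begin{equation}\label{eq:alpha}
\alpha=p_B-q_\varpi\phi,\qquad \ul\alpha=1+p_\varpi\ul\phi .
\end{equation}

\subsection{Global estimates}
For $x\in J^+(o)$, let $R(x)$ be the rectangle $J^+(o)\cap J^-(x)$. Let $\cE$ be the set of $x\in J^+(o)$ such that \eqref{eq:adm} and $|\phi|+|\ul\phi|\le\sqrt\ve\,\delta$ hold throughout $R(x)$.

\begin{prop}\label{prop:ext}
There is a continuous, piecewise smooth function $t\ge0$ on $\cE$ with the following properties.
\begin{enumerate}
\item We have $\alpha\sim\ul\alpha\sim1$, $0\le Lt,\Lb t\lesssim1$, $|\phi|+|\ul\phi|\lesssim\ve\delta$, and
\begin{equation}\label{eq:relax}
|\phi-P\Phi|+|\ul\phi-P\ul\Phi|\lesssim\delta\,(\ve e^{-ct}+P^2).
\end{equation}
\item The curve $\Gamma=\cE\cap\{B=B_0\}$ exists for all $s\ge0$, and \eqref{eq:Hawking} holds. On $\cE$, the mass $\varpi$ is within $\eta/2$ of $I_0$. If $P>0$, it is within $\eta/2$ of $M_*$ for large $t$.
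\item The sets $\cE\cap\{t\le T\}$ are compact, and $t$ is bounded on the intersection of $\cE$ with any compact subset of $\cQ$.
\item A future-directed causal curve can leave $\cE$ only through $\{z=-z_0\}$ or $\{z=1+z_0\}$. Each of these two sets is a spacelike curve parametrized by $t\in[0,\infty)$, with $\hat g$-length element comparable to $dt$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: damping.} Lemma \ref{lem:factor}, \eqref{eq:frame} and \eqref{eq:alpha} give $\alpha\sim\ul\alpha\sim1$ and $|L\log\delta|+|\Lb\log\delta|\lesssim\sqrt\ve$. Therefore
\begin{equation}\label{eq:damp}
\Lb\,|\phi/\delta|\le-c|\phi/\delta|+CP,\qquad L\,|\ul\phi/\delta|\le-c|\ul\phi/\delta|+CP .
\end{equation}
Integrating from the two initial rays yields $|\phi|+|\ul\phi|\lesssim\ve\delta$. It follows that
\begin{equation}\label{eq:Lz}
Lz=kz+O(\ve),\qquad \Lb z=-(1-z)+O(\ve).
\end{equation}

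\emph{Step 2: the time function.} On $\{B=B_0\}$ we have $p\sim q\sim\delta$, so $K$ is timelike, and $KB=0$. Followed to the past, an integral curve in this set can leave $R(x)$ only at $o$. Thus $\Gamma$ is the integral curve of $K$ from $o$. On $\Gamma$, set $dt=\delta\,ds$ and $t(o)=0$. This is comparable to $\hat g$-proper time, so $t$ is bounded on compact sets.

In general, let $t(x)$ be the value at the last point of $\Gamma$ in $R(x)$. On the side $B\le B_0$, the function $t$ depends only on $v$. There $\Lb\log(Lt)=-\ul\alpha$, and $Lt=\delta/q\sim1$ on $\Gamma$. By \eqref{eq:Lz}, an integral curve of $\Lb$ spends bounded parameter time on this side. Hence $Lt\sim1$ and $\Lb t=0$ there. In the same way, $\Lb t\sim1$ and $Lt=0$ on the side $B\ge B_0$.

Two consequences follow. First, $\varpi(x)$ differs by $O(\ve)$ from the value of $m$ at time $t(x)$. Second, the integral curves of $L$ and $\Lb$ from the initial rays to $x$ have parameter length between $ct(x)$ and $C(1+t(x))$. In the coordinates $(U,V)$, this gives
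\begin{equation}\label{eq:logs}
|\log a|+|\log b|+|\log\delta|\lesssim1+t .
\end{equation}

\emph{Step 3: relaxation.} The lower bound on the parameter length and \eqref{eq:damp} give $|\phi|+|\ul\phi|\lesssim\delta(\ve e^{-ct}+P)$. By \eqref{eq:profiles}, $q\Phi_B=G'p+2\Phi$ and $p\ul\Phi_B=G'q-2p_B\ul\Phi$. So $E=\phi-P\Phi$ and $\ul E=\ul\phi-P\ul\Phi$ satisfy
\[
\Lb E=-2\ul\alpha E+O(P|\ul\phi|),\qquad L\ul E=-2\alpha\ul E+O(P|\phi|).
\]
Divide by $\delta$ and integrate, using $Lt,\Lb t\lesssim1$. This proves \eqref{eq:relax}, with a smaller $c$.

\emph{Step 4: the mass.} On $\Gamma$,
\[
\frac{dm}{ds}=q^2\phi-p^2\ul\phi=-P\int_{B_+}^{B_c}G'f\,dB+O\big(\delta^3(\ve e^{-ct}+P^2)\big).
\]
At $P=0$ and $\varpi=M$, the integrand has the primitive
\begin{equation}\label{eq:A}
A(B,M)=G_0\,(\cF_0-M)-\tfrac14F_0^2,
\end{equation}
which equals $-\kappa^2/4$ at a horizon with surface gravity $\kappa$. Since $\delta\,ds=dt$, we obtain \eqref{eq:Hawking} as long as $\Gamma$ exists.

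We may assume that $\eta$ is small. Suppose that $m\in I$ is within $\eta$ of $I_0$ and at distance at least $\eta/4$ from $M_*$. By Lemma \ref{lem:alg}(2), the sum of the first two terms on the right of \eqref{eq:Hawking} then points towards $M_*$, with size at least $c(\eta)P$. The term $e$ moves $m$ by $O(\ve)$ in total. So $m$ stays within $\eta/4+O(\ve)$ of $I_0$. If $P>0$ and $s$ is unbounded, it is eventually that close to $M_*$.

\emph{Step 5: continuation.} The set $\cE$ lies in a bounded coordinate rectangle. Let $x$ be a limit of points of $\cE\cap\{t\le T\}$. By \eqref{eq:logs} and Lemma \ref{lem:cont}, $x\in\cQ$. By \eqref{eq:logs} again, $\delta>0$ and the sign conditions in \eqref{eq:adm} persist on $R(x)$. Thus $x\in\cE$, which proves (3).

By \eqref{eq:Lz}, both null derivatives of $z$ are $\sim-1$ on $\{z=-z_0\}$ and $\sim1$ on $\{z=1+z_0\}$. So for $x\in\cE$, these two values can be attained in $R(x)$ only at $x$ itself. Steps 1 and 4 improve the other non-strict conditions that define $\cE$. Hence causal curves leave $\cE$ only where $z$ takes one of these values.

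In particular, $\Gamma$ never leaves $\cE$, so $t$ and $s$ tend to infinity on it. The function $t$ is constant on both rays from a point of $\Gamma$, so by (3) both rays leave $\cE$. This parametrizes the two boundary curves by $t$. They are tangent to $(\Lb z)L-(Lz)\Lb$, which gives the statement about their length.
\end{proof}

\section{Estimates beyond the event and cosmological horizons}\label{sec:flank}

Attach to each middle arc the two adjacent boundary curves of Proposition \ref{prop:ext}(4), which we call its \emph{ends}. This gives spacelike curves $\Sin\subset\{z=-z_0\}$ and $\Sout\subset\{z=1+z_0\}$. Every future-inextendible causal curve from the initial slice either meets one of them or remains in one of the two regions $\cE$, with $t\to\infty$.

Over either curve, choose null coordinates in which the curve is $\{u+v=0\}$ and $Z=0$ on it. Both $u$ and $v$ range over $\mathbb R$, and $|du|\sim dt$ on the ends. Write $\sigma=u+v$. By Proposition \ref{prop:ext}(3), no point of $\cQ$ has an entire end in its past. So the future of the curve in $\cQ$ lies in the coordinate triangle $\{\sigma\ge0\}$. The two boundary curves of $\cE$ are spacelike separated, by Step 5 above. Hence the triangles over different lifts of $\Sin$ and $\Sout$ are disjoint.

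On the ends, $ab=1$ and $a/b=Lz/\Lb z\sim1$. Put
\[
X=|B-B_0|,\qquad y=\frac{\theta}{B_v^2},\qquad \ul y=\frac{\ul\theta}{B_u^2},\qquad n=\Big|\frac{B_v}f\Big|,\qquad \ul n=\Big|\frac{B_u}f\Big| .
\]
Proposition \ref{prop:ext} and Section \ref{sec:initial} show that on $\{\sigma=0\}$,
\begin{equation}\label{eq:foot}
X\sim X_u\sim X_v\sim\delta,\qquad n\sim\ul n\sim\delta^{-1},\qquad |y|+|\ul y|\lesssim\ve/\delta .
\end{equation}
Along a given ray, the subscript $\circ$ denotes the value at its initial point on $\{\sigma=0\}$.

\begin{lemma}\label{lem:flank}
In the future of $\Sout$, and in the future of $\Sin$ until $B$ reaches $B_1$,
\begin{equation}\label{eq:flank}
|y|+|\ul y|\lesssim\frac{\ve}{X(1+X)},\qquad -f\sim\frac{X^2}{(1+X)^{1/2}},\qquad X_u,X_v\gtrsim X .
\end{equation}
Along every future-inextendible causal curve from $\Sout$, we have $B\to\infty$. Every such curve from $\Sin$ reaches $\{B=B_1\}$.
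\end{lemma}

\begin{proof}
We use a continuity argument on past triangles. Assume that $|y|,|\ul y|\le\sqrt\ve/(X(1+X))$, and that $\frac12\le f(B,\varpi)/f(B,\varpi_\circ)\le2$ along all rays. Then \eqref{eq:fsize} holds for the solution. In particular, $B_uB_v=-fe^{2Z}$ does not vanish.

Use $B$ as the parameter on a ray of constant $u$. Equations \eqref{eq:BZ} and \eqref{eq:transport} give
\begin{equation}\label{eq:ode}
\frac{d\varpi}{dB}=fy,\qquad \frac{d\log\ul n}{dB}=y,\qquad \frac{d\ul\theta}{dB}=PG'f\,\ul n^2 .
\end{equation}
The first equation yields $|\varpi-\varpi_\circ|\lesssim\sqrt\ve\,X^2(1+X)^{-3/2}\lesssim\sqrt\ve\,|f|$, which improves the second assumption. Write $\hat X=X/(1+X)$, and let a tilde denote the value at an earlier point of the ray. The second equation yields $(\tilde{\ul n}/\ul n)^{\pm2}\le\hat X/\hat{\tilde X}$. The third yields
\begin{equation}\label{eq:duhamel}
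f^2\ul y=\Big(\frac{\ul n_\circ}{\ul n}\Big)^2f_\circ^2\,\ul y_\circ+P\int_{B_\circ}^B\Big(\frac{\tilde{\ul n}}{\ul n}\Big)^2\tilde G'\tilde f\,d\tilde B .
\end{equation}
Here $|f_\circ^2\ul y_\circ|\lesssim\ve\delta_\circ^3$ and $|G'f|\lesssim\hat X^2$. Thus $|f^2\ul y|\lesssim\ve\hat X^2X$, which is the bound for $\ul y$ in \eqref{eq:flank}. Moreover, $X_u=\ul n|f|\gtrsim|f|/\hat X\gtrsim X$. Rays of constant $v$ are treated in the same way, and this closes the argument.

Along a causal curve, $X$ now grows at least exponentially in $\sigma$. If $\sigma$ and $X$ both stay bounded along it, then $e^{2Z}=n\ul n|f|$ is bounded in its past, and Lemma \ref{lem:cont} extends the curve. This proves the last two claims.
\end{proof}

Let $\cS$ be the spacelike curve on which $B$ first reaches $B_1$. Every ray from $\Sin$ meets it.

\begin{prop}\label{prop:data}
There are null coordinates, both with range $\mathbb R$, in which $\cS=\{u+v=0\}$ and $B_u=B_v=f=-e^{2Z}$ on $\cS$. Parametrize $\cS$ by $x=v=-u$. Then the following holds on $\cS$.
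\begin{enumerate}
\item We have $|\theta|+|\ul\theta|+|\varpi'(x)|+|\varpi(0)-M_0|\lesssim\ve$, and $\varpi(x)$ is within $\eta$ of $I_0$. If $P>0$, it is within $\eta$ of $M_*$ for large $|x|$.
\item For $x\ge0$,
\begin{equation}\label{eq:partner}
\ul\theta(x)=P\Big(A(B_1,\varpi(x))+\tfrac14\kappa_+^2(\varpi(x))\Big)+O(\ve P)+e(x),\qquad \int|e|\,dx\lesssim\ve .
\end{equation}
The same formula holds for $\theta(x)$ when $x\le0$.
\item If $P=0$, then $\theta$ and $\ul\theta$ are integrable over $\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $du$ by $\ul n|_{\cS}\,du$ and $dv$ by $n|_{\cS}\,dv$. The ranges remain infinite, because $n,\ul n\gtrsim1$ on $\cS$. In the new coordinates $B_u=B_v=f$ on $\cS$, so $u+v$ is constant there, and the fluxes are $f^2y$ and $f^2\ul y$. Put the origin at a point of $\cS$ in the domain of dependence of the middle arc. Then (1) follows from Proposition \ref{prop:ext}(2), \eqref{eq:flank}, \eqref{eq:ode} and $\varpi'=\theta-\ul\theta$.

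For $x\ge0$, the ray of constant $u$ through $x$ starts on the middle arc or on the end where $u\to-\infty$. Those from the middle arc fill a bounded interval of $x$, and we include their contribution in $e$. On the end, \eqref{eq:relax} gives
\[
f_\circ^2\,\ul y_\circ=p^2\ul\phi=P\int_{B_+}^{B_\circ}G'f(B,\varpi_\circ)\,dB+O\big(\delta_\circ^3(\ve e^{-ct}+P^2)\big).
\]
Insert this into \eqref{eq:duhamel} at $B=B_1$. By \eqref{eq:flank} and \eqref{eq:ode}, we have $(\tilde{\ul n}/\ul n)^2=1+O(\ve/\tilde X)$ and $\varpi=\varpi_\circ+O(\ve)$ along the ray. Since $G'f=O(X^2)$, it follows that
\[
f^2\ul y=P\int_{B_+}^{B_1}G'f(B,\varpi_\circ)\,dB+O(\ve P)+O\Big(\Big(\frac{\ul n_\circ}{\ul n}\Big)^2\delta_\circ^3\,\ve e^{-ct}\Big).
\]
The integral is evaluated by \eqref{eq:A} up to $O(P)$, and the result is Lipschitz in the mass. Finally, $dx\sim\ul n\,dt$, $\ul n\gtrsim1$ and $\ul n_\circ\sim1/\delta_\circ$. So the last term has integral $O(\ve)$, which proves (2). When $P=0$, the same computation applies to both fluxes on both ends, and only the last term is present. This proves (3).
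\end{proof}

\section{Blow-up of the area radius in the interior}\label{sec:int}

In this section we use the coordinates of Proposition \ref{prop:data}, and again write $\sigma=u+v$.

\begin{prop}\label{prop:int}
Let $\eta$ be sufficiently small, and let $\ve$ be small depending on $\eta$. Then the solution exists on all of $\{\sigma\ge0\}$. There $B\ge B_*$, and
\begin{equation}\label{eq:intbounds}
e^{2Z}+|B_{uv}|+|Z_{uv}|\lesssim e^{-c\sigma},\qquad B\ge cP\sigma .
\end{equation}
If $P>0$, then for each fixed $u$,
\begin{equation}\label{eq:slopes}
\limsup_{v\to\infty}\Big|\frac Bv-P\beta(M_*)\Big|\lesssim\eta P,\qquad \limsup_{v\to\infty}\big|2Z_v+\kappa_-(M_*)\big|\lesssim\eta .
\end{equation}
The same holds with $u$ and $v$ exchanged.
\end{prop}

\begin{proof}
Let $\kappa>0$ be the minimum of $\kappa_-$ on a fixed compact neighborhood of $I_0$ in $(M_e,\infty)$. Define $\sigma_0$ by $\eta=e^{-\kappa\sigma_0/3}$.

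\emph{Step 1: the strip $\sigma\le\sigma_0$.} For $M$ in that neighborhood, define $\bar B(\sigma)$ and $\bar Z(\sigma)$ by
\[
\bar B'=\cF_0(\bar B)-M=-e^{2\bar Z},\qquad \bar B(0)=B_1 .
\]
They solve \eqref{eq:BZ} with $P=0$, and $2\bar Z'=F_0(\bar B)$. As $\bar B$ decreases to $B_-(M)$,
\[
|\bar B-B_-(M)|+e^{2\bar Z}+|2\bar Z'+\kappa_-(M)|\lesssim e^{-\kappa\sigma}.
\]
Differentiating $B_u=B_v=f$ along $\cS$ gives $2Z_v=F+\ul\theta/f$ and $2Z_u=F+\theta/f$ there.

Let $\sigma\le\sigma_0$, and let $M=\varpi(x)$ for any $x\in[-u,v]$. On the base of the past triangle of $(u,v)$, the functions $B,Z$ and their first derivatives are within $C(\sigma_0)\ve$ of those of $\bar B,\bar Z$. Gr\"onwall's inequality for \eqref{eq:BZ} gives existence on the triangle and a bound of the same form there. In particular, on $\{\sigma=\sigma_0\}$ we have $e^{2Z}\lesssim e^{-\kappa\sigma_0}$ and $B=B_-(M)+O(\eta)$, and
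\begin{equation}\label{eq:first}
|B_u|+|B_v|+|2Z_u+\kappa_-(\varpi(-u))|+|2Z_v+\kappa_-(\varpi(v))|\lesssim\eta .
\end{equation}

Now take $M=\varpi(-u)$. In the strip, \eqref{eq:transport} gives
\[
\ul\theta_v=P\,\frac{d}{d\sigma}A(\bar B(\sigma),M)+O\big(C(\sigma_0)\ve P\big).
\]
Combining this with \eqref{eq:partner}, we find on $\{\sigma=\sigma_0,\ u\le\sigma_0\}$ that
\begin{equation}\label{eq:neg}
\ul\theta=-P(\kappa_-\beta)(\varpi(-u))+O(\eta P)+e_1(u),\qquad \int_{-\infty}^{\sigma_0}|e_1|\,du\le\eta .
\end{equation}
For $0<u\le\sigma_0$ we have included the whole discrepancy, which is $O(\ve)$, in $e_1$.

\emph{Step 2: the bootstrap.} On a past triangle, assume that for $\sigma\ge\sigma_0$
\begin{equation}\label{eq:boot}
B_*\le B\le1+\sigma,\qquad Z_u,Z_v\le-\kappa/4 .
\end{equation}
Then $e^{2Z}\lesssim e^{-\kappa\sigma/2}$. By \eqref{eq:large}, $|B_{uv}|+|Z_{uv}|\lesssim e^{-\kappa\sigma/3}$. Integrating from $\{\sigma=\sigma_0\}$ shows that \eqref{eq:first} holds for all $\sigma\ge\sigma_0$. By \eqref{eq:transport}, so does \eqref{eq:neg} for $u\le\sigma_0$. This improves every bound in \eqref{eq:boot} except the lower bound on $B$.

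\emph{Step 3: growth of $B$.} Fix $v$, and let $Y=B_u-P\beta(\varpi(-u))$ for $\sigma_0-v\le u\le\sigma_0$. Since $B_{uu}=2Z_uB_u-\ul\theta$ and $|\varpi'|\lesssim\ve$, the estimates \eqref{eq:first} and \eqref{eq:neg} imply
\[
\partial_u|Y|\le-\tfrac\kappa2|Y|+C\eta P+|e_1|,\qquad |Y(\sigma_0-v)|\lesssim\eta .
\]
Hence $\int_{\sigma_0-v}^u|Y|\lesssim\eta+\eta P(\sigma-\sigma_0)$. For $u\le\sigma_0\le\sigma$ we conclude that
\begin{equation}\label{eq:key}
B(u,v)=B_-(\varpi(v))+P\int_{-u}^{v-\sigma_0}\beta(\varpi(x))\,dx+O\big(\eta+\eta P(\sigma-\sigma_0)\big).
\end{equation}
The symmetric formula holds for $v\le\sigma_0\le\sigma$, with leading term $B_-(\varpi(-u))$. In the remaining region $u,v\ge\sigma_0$, the bound on $B_{uv}$ gives
\begin{equation}\label{eq:rect}
B(u,v)=B(\sigma_0,v)+B(u,\sigma_0)-B(\sigma_0,\sigma_0)+O(\eta),
\end{equation}
and $B(\sigma_0,\sigma_0)=B_-(M_0)+O(\eta)$ by \eqref{eq:key}. Now $\beta\gtrsim1$ by Lemma \ref{lem:alg}(1). In all three regions, therefore,
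\[
B\ge2\min_{I_0}B_--B_-(M_0)-C\eta+cP(\sigma-\sigma_0)=2B_*-C\eta+cP(\sigma-\sigma_0).
\]
Since $B_*>0$ by Lemma \ref{lem:alg}(3), this improves the remaining bound for small $\eta$. Lemma \ref{lem:cont} gives global existence, and \eqref{eq:intbounds} follows. Finally, \eqref{eq:slopes} follows from \eqref{eq:first}, \eqref{eq:key}, \eqref{eq:rect} and Proposition \ref{prop:data}(1).
\end{proof}

We set $\cU=\{\sigma>0\}\times S^2$. By the discussion at the start of Section \ref{sec:flank}, this is the whole chronological future of $\cS\times S^2$ in $\cM$.

\section{Timelike geodesics}\label{sec:geo}

\begin{prop}\label{prop:geo}
Every future-inextendible timelike geodesic that does not enter $\cU$ is future complete.
\end{prop}

\begin{proof}
Constants may now depend on the geodesic. Let $\tau$ be its proper time and $j$ its angular momentum. Let a dot denote $e^{-2h}d/d\tau$, and put $\mu(B)=\frac12e^{-2h}(1+j^2/r^2)$. The geodesic equations become
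\begin{equation}\label{eq:geo}
e^{2Z}\dot u\dot v=\mu,\qquad \ddot v+2Z_v\dot v^2=e^{-2Z}\mu_u,\qquad \ddot u+2Z_u\dot u^2=e^{-2Z}\mu_v .
\end{equation}
By Lemma \ref{lem:flank}, the geodesic either remains in a region $\cE$ or crosses $\Sout$.

In the first case, write the projected velocity as $\xi L+\zeta\Lb$, with $\xi,\zeta>0$. Then \eqref{eq:geo} reads
\[
\xi\zeta=\mu,\qquad \dot\xi=-\alpha\xi^2+\ul\alpha\mu+\Lb\mu,\qquad \dot\zeta=-\ul\alpha\zeta^2+\alpha\mu+L\mu .
\]
Since $\alpha\sim\ul\alpha\sim1$, both $\xi$ and $\zeta$ stay bounded. Hence $dt/d\tau\lesssim1$. As $t\to\infty$, the geodesic is complete.

In the second case, $B\to\infty$. Put $\xi=B_v\dot v$ and $\zeta=B_u\dot u$. For large $B$, \eqref{eq:large} and \eqref{eq:flank} give
\[
\dot B=\xi+\zeta,\qquad \xi\zeta=-f\mu\sim B,\qquad \dot\xi=-y\xi^2-F\mu-f\mu_B\lesssim B^{-2}\xi^2+1 .
\]
Thus $d\xi/dB\lesssim B^{-2}\xi+B^{-1/2}$, so $\xi\lesssim B^{1/2}$. The same holds for $\zeta$. Therefore $dB/d\tau=e^{2h}(\xi+\zeta)\lesssim B$, and the geodesic is complete.
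\end{proof}

\section{Inextendibility}\label{sec:inext}

\subsection{Boundary charts}
Let $\cM$ be a proper open subset of a $C^0$ extension. Its \emph{future boundary} consists of the boundary points that are endpoints of timelike curves of the extension which otherwise lie in $\cM$ and are future-directed there. The past boundary is defined in the same way. Timelike curves are piecewise smooth. We use the following result, taken from \cite[Lemma 2.17]{S1} and \cite[Proposition 2.2, Remark 2.5, Theorem 3.2]{S2}. Its last part rests on \cite{GLS}.

\begin{thm}\label{thm:chart}
Let a smooth globally hyperbolic spacetime $\cM$ have a $C^0$ extension. Then the future boundary or the past boundary is nonempty. Around a future boundary point there is a chart $(-\ve_1,\ve_1)\times(-\ve_2,\ve_2)^3$, with coordinates $(x_0,\vec x)$ and metric components as close to Minkowski's as desired, and a Lipschitz function $w$ with values in $(-\ve_1,\ve_1)$, such that:
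\begin{enumerate}
\item the set $\cO=\{x_0<w(\vec x)\}$ lies in $\cM$, the field $\partial_0$ is future-directed there, and the graph of $w$ lies in the future boundary;
\item past-directed timelike curves in the chart that start in $\cO$ remain in $\cO$;
\item some future-inextendible timelike geodesic of $\cM$ lies in $\cO$ and ends on the graph.
\end{enumerate}
\end{thm}

We choose the chart so that vectors with $|\vec X|\le X_0/2$, $X_0>0$, are timelike, and causal vectors satisfy $|\vec X|\le2|X_0|$. The geodesic in (3) then has finite length.

\subsection{An obstruction at expanding null singularities}

\begin{prop}\label{prop:inext}
Let $\cM$ be globally hyperbolic. Suppose that it contains an open future set $\cU=\{\sigma=u+v>0\}\times S^2$, with $u,v\in\mathbb R$, on which the metric has the form \eqref{eq:metric}. Assume that $e^\rho/r\lesssim e^{-c\sigma}$, and that $r\to\infty$ uniformly as $\sigma\to\infty$. Then, in every chart as above, $\cO\cap\cU=\emptyset$.
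\end{prop}

\begin{proof}
Let $\omega$ be the projection to $S^2$, and let $d\ell=r^{-1}e^\rho\sqrt{du\,dv}$. A curve in $\cU$ is future timelike exactly when $du,dv>0$ and $|d\omega|<d\ell$. Note that $d\ell\lesssim e^{-c\sigma}d\sigma$.

Suppose that $\cO$ meets $\cU$. Then $\cO\cap\cU$ contains a set $\{x_0=\text{const}\}\times\mathbb D$, where $\mathbb D\subset\mathbb R^3$ is a closed ball. For $\vec x\in\mathbb D$, let $\gamma_{\vec x}$ be the vertical segment from this set up to the graph. It lies in $\cU$ and is future-inextendible in $\cM$, so $\sigma\to\infty$ along it. Thus $\omega$ has a limit $\omega_\infty(\vec x)$ along $\gamma_{\vec x}$. The coordinates $u,v$ increase to limits $u_\infty(\vec x),v_\infty(\vec x)$, at least one of which is $+\infty$.

\emph{Step 1: $\omega_\infty$ is constant.} For large $\nu$, the hypersurface $\{\sigma=\nu\}$ meets these segments in a smooth graph over $\mathbb D$. It is spacelike, so its slope is at most $2$. Its induced metric is therefore at most a constant times the Euclidean metric on $\mathbb D$. But the induced metric is $e^{2\rho}dv^2+r^2g_{S^2}$. So on this graph, $\omega$ is a Lipschitz function of $\vec x$ with constant $C/\inf_{\sigma=\nu}r$. Letting $\nu\to\infty$ shows that $\omega_\infty$ is a constant $\omega_0$.

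\emph{Step 2: a homotopy.} Let $\gamma$ be the segment over the center of $\mathbb D$, with endpoint $\mathsf p$ on the graph. Choose $\mathsf a\in\gamma$ so close to $\mathsf p$ that the compact cone
\[
\mathcal K=\{|\vec x-\vec{\mathsf a}|\le2(x_0-\mathsf a_0),\ x_0\le2\mathsf p_0-\mathsf a_0\}
\]
lies in the chart. We claim that there is $\mathsf b\in\gamma$, later than $\mathsf a$, with the following property. Any two future timelike curves in $\cM$ that begin with $\gamma[\mathsf a,\mathsf b]$ and have the same endpoint are homotopic through future timelike curves with fixed endpoints.

Let $\chi$ be a smooth function that increases from $0$ to $1$ along a fixed compact part of $\gamma$ starting at $\mathsf a$, and equals $1$ afterwards. For $\Xi\in\mathfrak{so}(3)$, let $\gamma^\Xi$ be obtained by applying the rotation $\exp(\chi\Xi)$ to each point of $\gamma$. There is $\lambda\in(0,1)$ such that $\gamma^\Xi$ is timelike whenever $|\Xi|<\lambda$. Choose $\mathsf b$ beyond that compact part, and so late that all causal curves from $\mathsf b$ have $\ell$-length less than $\lambda$.

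Let $(u,v,\omega)(s)$, $0\le s\le1$, be a future timelike curve from $\mathsf b$. For $0\le s'\le1$, replace $\omega(s)$ by $\omega(\max\{s,s'\})$. At the same time, replace $\gamma[\mathsf a,\mathsf b]$ by the corresponding part of $\gamma^\Xi$, where $\exp\Xi$ is the shortest rotation from $\omega(0)$ to $\omega(s')$. This is a timelike homotopy with fixed endpoints. At $s'=1$, the first part of the curve depends only on the endpoint, and the second part is radial. Two radial future timelike curves with the same endpoints are homotopic by linear interpolation in $(u,v)$. This proves the claim.

Consider such a homotopy ending at a point $\mathsf z\in\cO$ near $\mathsf p$. Every member that lies in the chart lies in $\mathcal K$. So the set of members that lie in the chart is both open and closed. If one member lies in the chart, they all do.

\emph{Step 3: ordering the boundary.} Shrink $\mathbb D$ so that the graph over it lies in
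\[
\{|\vec x-\vec{\mathsf b}|<(x_0-\mathsf b_0)/2,\ x_0<2\mathsf p_0-\mathsf a_0\}.
\]
Let $\vec x,\vec x\,'\in\mathbb D$ satisfy $u_\infty(\vec x)\le u_\infty(\vec x\,')$ and $v_\infty(\vec x)\le v_\infty(\vec x\,')$. We claim that
\begin{equation}\label{eq:order}
|\vec x\,'-\vec x|\le2\big(w(\vec x\,')-w(\vec x)\big).
\end{equation}

Take $\mathsf y\in\gamma_{\vec x}$ close to the graph. Since $\gamma_{\vec x}$ is timelike with limiting angle $\omega_0$, there is a later point $\mathsf y'$ on it with
\[
\ell(\gamma_{\vec x}[\mathsf y,\mathsf y'])>\operatorname{dist}(\omega(\mathsf y),\omega_0).
\]
For every sufficiently late $\mathsf z\in\gamma_{\vec x'}$, Step 1 gives the same inequality with $\omega(\mathsf z)$ in place of $\omega_0$. Also $u(\mathsf z)>u(\mathsf y')$ and $v(\mathsf z)>v(\mathsf y')$. So there is a future timelike curve in $\cM$ from $\mathsf y$ to $\mathsf z$. Indeed, follow the $(u,v)$-projection of $\gamma_{\vec x}[\mathsf y,\mathsf y']$ while moving the angle to $\omega(\mathsf z)$ at a constant rate with respect to $\ell$, and then continue radially.

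The straight segments from $\mathsf b$ to $\mathsf y$ and from $\mathsf b$ to $\mathsf z$ are timelike, and they lie in $\cO$ by Theorem \ref{thm:chart}(2). By Step 2, the curve $\mathsf a\to\mathsf b\to\mathsf y\to\mathsf z$ is homotopic to $\mathsf a\to\mathsf b\to\mathsf z$, and so lies in the chart. Hence $|\vec x\,'-\vec x|\le2(\mathsf z_0-\mathsf y_0)$. Letting first $\mathsf z$ and then $\mathsf y$ tend to the graph proves \eqref{eq:order}.

\emph{Step 4: conclusion.} Any two points of $\{v_\infty=\infty\}$ satisfy the hypothesis of Step 3 in one order or the other. On this set, therefore, $|\vec x\,'-\vec x|\le2|w(\vec x\,')-w(\vec x)|$. So the set is a Lipschitz image of a subset of $\mathbb R$, and it has measure zero in $\mathbb R^3$. The same holds for $\{u_\infty=\infty\}$. These two sets cover $\mathbb D$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
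Fix a small $\eta$ as in Proposition \ref{prop:int}, and choose $\ve_0$ accordingly.

Let $P>0$. Since $e^{2\rho}=2e^{2Z-2h}$ and $B\ge B_*$, the bounds \eqref{eq:intbounds} show that $\cU$ satisfies the hypotheses of Proposition \ref{prop:inext}. Suppose that a $C^0$ extension has a future boundary point. The geodesic of Theorem \ref{thm:chart}(3) is future incomplete, so it enters $\cU$ by Proposition \ref{prop:geo}. This contradicts Proposition \ref{prop:inext}. The time-reversed data are also $\ve_0$-close, so the past boundary is empty as well. Hence there is no extension.

Let $P=0$. Then $\theta$ is independent of $u$, and it is integrable in $v$ by Proposition \ref{prop:data}(3). The equation $B_{vv}=2Z_vB_v-\theta$ and \eqref{eq:boot} show that $B_v(0,\cdot)$ is integrable. By the bounds on $B_{uv}$ and $Z_{uv}$, both $B(u,v)$ and $Z(u,v)-Z(0,v)$ converge locally uniformly in $u$ as $v\to\infty$. The limit of $B$ is at least $B_*$. The coordinate $\int_0^ve^{2Z(0,v')}dv'$ has a finite limit, and in this coordinate the metric extends continuously and nondegenerately to that value. Continuing the components as constants in this coordinate, for $|u|<1$, gives a $C^0$ extension. \qed

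\subsection{Proof of Theorem \ref{thm:dyn}}
Part (1) is Proposition \ref{prop:ext}(2). In $\cU$, proper time along a causal curve satisfies $d\tau\lesssim e^{-c\sigma}d\sigma$, and $B\to\infty$ as $\sigma\to\infty$. Together with Proposition \ref{prop:geo}, this gives (2).

On a ray of constant $u$, the remaining affine length is a constant multiple of $\int_v^\infty e^{2\rho}\,dv$. Along it, $h=O(\log v)$ and $r^2=2B+2Ph$. By \eqref{eq:slopes}, all limit points of $v^{-1}\log(1/d)$ are $\kappa_-(M_*)+O(\eta)$, and all limit points of $r^2/v$ are $2P\beta(M_*)+O(\eta P)$. Rays of constant $v$ are treated in the same way. Since $2\beta/\kappa_-=\frac12(1-\kappa_+^2/\kappa_-^2)$, we obtain \eqref{eq:rate} after replacing $\eta$ by a small multiple of itself. \qed

\appendix
\section{Data arising from Hadamard states}\label{app}

The theorems hold for all $\ve$-close data, whether or not they come from a quantum state. We show here that an open set of them does.

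On a solution, conservation of $\mathsf T$ gives
\[
\mathsf T_{VV}=P(\rho_{VV}-\rho_V^2)+\mathsf t(V),\qquad \mathsf T_{UU}=P(\rho_{UU}-\rho_U^2)+\ul{\mathsf t}(U),
\]
with $\mathsf t$ and $\ul{\mathsf t}$ smooth and periodic. By conformal covariance \cite{DFU}, $\mathsf T$ is the stress tensor of a Hadamard state if $\mathsf t$ and $\ul{\mathsf t}$ are the energy densities of a Hadamard state on the flat cylinder.

This holds whenever both functions are positive. The antiperiodic vacuum has a constant density $-\mathsf t_0<0$. Multiplying one chiral component by a phase $e^{i\chi(V)}$ with integer winding gives a Hadamard state with density $-\mathsf t_0+3P\chi'^2$. Choose $\chi'=\lambda\sqrt{(\mathsf t+\mathsf t_0)/3P}$, with $\lambda\ge1$ such that the winding is an integer. Mix the states for $\chi$ and $-\chi$, each with weight $1/(2\lambda^2)$, with the vacuum. The mixture is Hadamard, has density $\mathsf t$, and carries no electric current. The other chirality is treated independently.

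Finally, there are $\ve$-close data with $\mathsf t,\ul{\mathsf t}>0$. Write $U=T-x$ and $V=T+x$, with $x$ chosen so that $Z$ is constant on the background slice. Take time-symmetric data with $Z$ constant and
\[
B_{xx}=2e^{2Z}\big(F(B)-\vartheta\big),
\]
where $\vartheta$ is a constant. Then $\theta=\ul\theta=\vartheta e^{2Z}$ on the slice. For $P=\vartheta=0$, the RNdS slice is a periodic orbit of this equation in a potential well. The orbit persists for small $P$ and $\vartheta$, and its period can be kept fixed by adjusting $Z$. These data are $O(P+\vartheta)$-close, and $\mathsf t,\ul{\mathsf t}=\vartheta e^{2Z}+O(P)$. Taking $\vartheta$ to be a large multiple of $P$, with $P\le c\ve$, makes both functions positive. Positivity is an open condition on the data.

\end{document}
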